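\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\End}{\operatorname{End}}

\title{Spectral Theory of the Nazarov--Sklyanin Lax Operator\\ at All Complex Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

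\begin{document}
\maketitle

\begin{abstract}
Mickler--Moll diagonalized the Nazarov--Sklyanin Lax operator $\CL\colon F[w]\to F[w]$ in the
range of parameters where it is self-adjoint. We remove this hypothesis. We (1)~prove their
conjecture that the eigenfunctions $\psi_\lambda^s$ have integer polynomial coefficients,
(2)~decompose $F[w]$ into $\CL$-invariant subspaces indexed by multisets of contents, and
(3)~compute the minimal polynomial of $\CL$ in every degree and at all complex parameters.
At Jack parameter $-a/b$, with $a,b$ coprime positive integers, the Mickler--Moll cyclic
decomposition holds in degree $n$ exactly when $n<a+b$, and $\CL$ is diagonalizable exactly when
$n+1<a+b$. At these parameters we also identify the whole Jordan form of $\CL$ with that of a
cup product on a graded nested Hilbert scheme.
\end{abstract}

\section{Introduction and statement of results}

The Lax operator $\CL$ of Nazarov--Sklyanin \cite{NS} acts on polynomials in a variable $w$ over
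the ring $F$ of symmetric functions. It depends on two parameters $\ebar$, $\hbar$. For real
$\ebar$ and $\hbar>0$, Mickler--Moll \cite[Theorem~1.4]{MM} split $F[w]$ into the cyclic spaces
of the Jack polynomials $j_\lambda$. In each of these they found an eigenbasis $\psi_\lambda^s$
indexed by the addable corners of $\lambda$, and they conjectured that the $\psi_\lambda^s$ are
integral \cite[Conjecture~4.2]{MM}. Mickler has since carried the spectral theorem over to
Macdonald functions and to higher level, for generic parameters \cite{M2,M3,M4}.

In this paper, we treat every $(\ebar,\hbar)\in\BC^2$. The conjecture is proved in
Theorem~\ref{integral}. Our main result, Theorem~\ref{main}, covers in particular the negative
rational values of the Jack parameter. There the Jack polynomials become linearly dependent and
$\CL$ has Jordan blocks of unbounded size, and we give a closed formula for the largest block at
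each eigenvalue in each degree.

\subsection{The Lax operator and its hierarchy}

Let $F=\BC[V_1,V_2,\dots]$. Grade $F[w]$ by $\deg V_k=k$ and $\deg w=1$, and denote the parts of
degree $n$ by $F_n\subset F[w]_n$. For $\eps_1,\eps_2\in\BC$ put $\ebar=\eps_1+\eps_2$,
$\hbar=-\eps_1\eps_2$ and
\begin{equation}\label{lax}
\CL=\ebar\,w\frac{\partial}{\partial w}+\hbar\sum_{k\ge1}k\,w^k\frac{\partial}{\partial V_k}
+\sum_{k\ge1}V_k\,\pi\,w^{-k},
\end{equation}
where $\pi$ deletes negative powers of $w$. This operator preserves $F[w]_n$. Let
$\pi_0\colon F[w]\to F$ take the constant term in $w$. The \emph{hierarchy} consists of the
operators $\CT_m=\pi_0\CL^m|_F$, with generating function $\CT(u)=\pi_0(u-\CL)^{-1}|_F$.
For a vector or subspace $E$, we write $Z(E)$ for the smallest $\CL$-invariant subspace
containing $E$.

\subsection{Jack polynomials, corners and contents}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ has $\ell(\lambda)$ nonzero parts and is
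identified with the set of boxes $(i,j)$, $j\ge0$, $0\le i<\lambda_{j+1}$. We write
$V_\lambda=\prod_iV_{\lambda_i}$, and $\CA_\lambda$ for the set of boxes which can be added to
$\lambda$. The \emph{content} of $s=(i,j)$ is $[s]=i\eps_1+j\eps_2$. The polynomial $j_\lambda$
is obtained from $(-\eps_2)^{|\lambda|}J_\lambda$, where $J_\lambda$ is the integral Jack function
of \cite{St} with parameter $-\eps_1/\eps_2$, by substituting $p_k=-V_k/\eps_2$. Put
\begin{equation}\label{Tlambda}
T_\lambda(u)=\frac1u\prod_{s\in\lambda}
\frac{(u-[s])(u-[s]-\eps_1-\eps_2)}{(u-[s]-\eps_1)(u-[s]-\eps_2)} .
\end{equation}

\begin{Definition}
A \emph{content class} $\Gamma$ of size $n$ is the set of all partitions of $n$ with a given
multiset of contents. We let $F_\Gamma\subset F_n$ be the joint generalized eigenspace of the
$\CT_m$ on which $\CT(u)$ has eigenvalue $T_\lambda(u)$, $\lambda\in\Gamma$.
\end{Definition}

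\subsection{Resonant parameters}\label{resonant}

Suppose $\hbar\ne0$. We call the parameters \emph{resonant} if $\eps_1/\eps_2=a/b$ for coprime
positive integers $a,b$, and then set $\rho=a+b$. Otherwise we set $\rho=\infty$. The substitution
$V_k\mapsto cV_k$ conjugates $\CL$ at $(c\eps_1,c\eps_2)$ into $c\CL$ at $(\eps_1,\eps_2)$. So in
the resonant case we may assume $(\eps_1,\eps_2)=(a,b)$.

Let $d$ be a positive integer which is the content of exactly $r\ge1$ boxes. It can be written
uniquely as $d=(r-1)ab+i_0a+j_0b$ with $0\le i_0<b$ and $0\le j_0<a$. Put
\[
A=(i_0+1)a,\qquad B=(j_0+1)b,\qquad D=d+a+b=(r-1)ab+A+B,
\]
and define a nondecreasing sequence $e_1,e_2,\dots$ by
\[
e_{2k+1}=kab+\min(A,B),\qquad e_{2k+2}=kab+\min(A+B,ab)\qquad(k\ge0).
\]

\begin{Definition}
For $d$ as above, let
\begin{equation}\label{beta}
\beta(n,d)=\#\bigl\{\,l\in\{1,\dots,r\}\ :\ e_l(D-e_l)\le ab\,(n+1)\,\bigr\}.
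\end{equation}
If no box has content $d$, let $\beta(n,d)=0$.
\end{Definition}

Grade $R=\BC[x,y]$ by $\deg x=a$, $\deg y=b$, so that $\dim R_d=r$. Let $N_{n,d}$ be the variety
of pairs of graded ideals $I'\subset I\subset R$ such that $\dim R/I=n$ and $I/I'$ is
one-dimensional and lies in degree $d$. Let $\xi\in H^2(N_{n,d})$ be the first Chern class of the
line bundle $I/I'$. All cohomology has complex coefficients.

\subsection{Spectral theorem at complex parameters}

Our first result allows us to specialize the eigenfunctions at any parameters.

\begin{Theorem}[integrality]\label{integral}
For each partition $\lambda$ and each $s\in\CA_\lambda$ there is a unique polynomial
$\psi_\lambda^s\in\BZ[\eps_1,\eps_2][w,V_1,V_2,\dots]$ of degree $|\lambda|$ with
$\CL\psi_\lambda^s=[s]\psi_\lambda^s$ and $\pi_0\psi_\lambda^s=j_\lambda$.
\end{Theorem}

\begin{Theorem}[main result]\label{main}
Let $\eps_1,\eps_2$ be arbitrary nonzero complex numbers and let $n\ge1$.
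\begin{enumerate}
\item[$(1)$] There is a decomposition $F[w]_n=\bigoplus_\Gamma Z(F_\Gamma)$ over the content
classes of size $n$. One has $\dim F_\Gamma=|\Gamma|$, and the characteristic polynomial of $\CL$
on $Z(F_\Gamma)$ is $\prod_{\lambda\in\Gamma}\prod_{s\in\CA_\lambda}(u-[s])$.
\item[$(2)$] At non-resonant parameters $\CL$ is diagonalizable. At $(\eps_1,\eps_2)=(a,b)$, the
minimal polynomial of $\CL$ on $F[w]_n$ is
\[
\prod_{d\ge1}(u-d)^{\beta(n,d)} .
\]
Moreover, the Jordan blocks of $\CL$ on $F[w]_n$ with eigenvalue $d$ have the same sizes, with
multiplicity, as those of multiplication by $\xi$ on $H^*(N_{n,d})$.
\item[$(3)$] The minimal polynomial of $\CL$ on $Z(j_\lambda)$ is the denominator of
$T_\lambda(u)$ in lowest terms.
\item[$(4)$] The eigenfunctions of $\CL$ in $F[w]_n$ whose constant term is a joint eigenvector of
the hierarchy are exactly the nonzero multiples of the $\psi_\lambda^s$, $|\lambda|=n$.
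One has $\psi_\lambda^s=\psi_\mu^t$ if and only if $\lambda,\mu$ are in the same content class and
$[s]=[t]$.
\end{enumerate}
\end{Theorem}

This determines how far the conclusions of \cite[Theorem~1.4]{MM} reach.

\begin{Corollary}[exact range]\label{range}
Let $\hbar\ne0$ and $n\ge1$.
\begin{enumerate}
\item[$(1)$] $F[w]_n=\bigoplus_{|\lambda|=n}Z(j_\lambda)$ if and only if $n<\rho$.
\item[$(2)$] $\CL$ is diagonalizable on $F[w]_n$ if and only if $n+1<\rho$. In that case the
$\psi_\lambda^s$, $s\in\CA_\lambda$, have distinct eigenvalues and form a basis of $Z(j_\lambda)$,
and $j_\lambda=\sum_s\tau_\lambda^s\psi_\lambda^s$ with
$\tau_\lambda^s=\operatorname{Res}_{u=[s]}T_\lambda(u)$.
\end{enumerate}
\end{Corollary}

The remaining case $\hbar=0$ is elementary and is settled in Proposition~\ref{hbarzero}. We do
not obtain a closed formula for the number of Jordan blocks of each size at resonant parameters.
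For these numbers we have only the geometric description in Theorem~\ref{main}(2); see
Section~\ref{open}.

As an illustration, take $\eps_1=\eps_2=1$. Then $e_l=\lceil l/2\rceil$, and the minimal
polynomial in degree $n$ is $\prod(u-i-j)$ over all boxes $(i,j)\ne(0,0)$ with
$(i+1)(j+1)\le n+1$. For $n=2$ this is $(u-1)^2(u-2)^2$. Indeed, in the basis
$V_1^2,V_2,V_1w,w^2$,
\[
\CL=\begin{bmatrix}0&0&1&0\\0&0&0&1\\-2&0&2&1\\0&-2&-1&4\end{bmatrix}.
\]
The two Jack polynomials both equal $j=V_1^2+V_2$. The four $\psi_\lambda^s$ reduce to
$j+V_1w+w^2$ and $j+2V_1w+2w^2$. These span $Z(j)$, which is only half of $F[w]_2$.

\subsection{Organization of the paper}

Section~\ref{review} lists the facts about Jack polynomials that we use.
Section~\ref{algebra} proves Theorem~\ref{integral} and parts (1), (3), (4) of Theorem~\ref{main}.
Section~\ref{geometry} proves part (2) and Corollary~\ref{range}, with the help of a lemma of
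linear algebra from Appendix~\ref{appendix}. Section~\ref{comments} discusses earlier work and
what remains open.

\section{Review of known results}\label{review}

Define a symmetric bilinear form on $F[w]$ by making the monomials orthogonal, with
$\langle V_\mu w^l,V_\mu w^l\rangle=\prod_k(\hbar k)^{m_k}m_k!$, where $m_k$ is the multiplicity
of $k$ in $\mu$. It is nondegenerate if $\hbar\ne0$. By inspection, $\CL$ and $\pi_0$ are
symmetric for this form.

\begin{Theorem}[Lapointe--Vinet \cite{LV}, Knop--Sahi \cite{KS}, Stanley \cite{St}]\label{jack}
The polynomial $j_\lambda$ has coefficients in $\BZ[\eps_1,\eps_2]$, and the coefficient of
$V_1^{|\lambda|}$ is $1$. The $j_\lambda$ are pairwise orthogonal, and
\begin{equation}\label{norm}
\langle j_\lambda,j_\lambda\rangle=\prod_{s\in\lambda}
\bigl((\operatorname{arm}s+1)\eps_1-(\operatorname{leg}s)\eps_2\bigr)
\bigl((\operatorname{arm}s)\eps_1-(\operatorname{leg}s+1)\eps_2\bigr).
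\end{equation}
\end{Theorem}

For the integrality statement in this normalization, see \cite[Theorem~4.1]{MM}.

\begin{Theorem}[Nazarov--Sklyanin \cite{NS}; see {\cite[Theorem~2.2]{MM}}]\label{ns}
The $\CT_m$ commute, and $\CT(u)j_\lambda=T_\lambda(u)j_\lambda$.
\end{Theorem}

\begin{Theorem}[Mickler--Moll {\cite[Theorem~1.4]{MM}}]\label{mm}
If $\eps_1>0>\eps_2$, then $F[w]_n$ has a basis $\psi_\lambda^s$, indexed by $|\lambda|=n$ and
$s\in\CA_\lambda$, with $\CL\psi_\lambda^s=[s]\psi_\lambda^s$ and $\pi_0\psi_\lambda^s=j_\lambda$.
\end{Theorem}

A polynomial identity in $\eps_1,\eps_2$ which holds for $\eps_1>0>\eps_2$ holds on all of
$\BC^2$. Expanding at $u=\infty$, we see that Theorem~\ref{ns} holds at all parameters.

We need one consequence of \eqref{Tlambda}. Put $P_m(\lambda)=\sum_{s\in\lambda}[s]^m$. The factor
of $s$ in \eqref{Tlambda} equals $1+\hbar/\bigl((u-[s]-\eps_1)(u-[s]-\eps_2)\bigr)$, so
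\begin{equation}\label{log}
\log\bigl(uT_\lambda(u)\bigr)=\hbar\sum_{m\ge0}u^{-m-2}
\Bigl((m+1)P_m(\lambda)+\sum_{k<m}c_{mk}P_k(\lambda)\Bigr)
\end{equation}
with $c_{mk}\in\BC[\eps_1,\eps_2]$ independent of $\lambda$. In particular, for $\hbar\neq0$ we
have $T_\lambda=T_\mu$ if and only if $\lambda$ and $\mu$ are in the same content class.

\section{Proof of integrality and of the decomposition}\label{algebra}

\subsection{A polynomial is determined by the constant terms of its iterates}

Give $\eps_1$, $\eps_2$ and each $V_k$ \emph{weight} $1$, and give $w$ weight $0$. Every term of
\eqref{lax} raises weight by one. Let $\CL_0$ be the operator at $\eps_1=\eps_2=0$. It is
$F$-linear, with $\CL_0w^l=V_1w^{l-1}+V_2w^{l-2}+\dots+V_l$. Hence, for $m\geq1$,
\begin{equation}\label{L0}
\pi_0\CL_0^mw^l=\sum_{k_1+\dots+k_m=l,\ k_i\ge1}V_{k_1}\cdots V_{k_m}.
\end{equation}

\begin{Lemma}\label{tri}
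For $|\mu|+m=n$ and $f\in F[w]_n$, let $\chi_{\mu,m}(f)$ be the coefficient of $V_1^mV_\mu$ in
$\pi_0\CL^mf$. The square matrix $\bigl(\chi_{\mu,m}(V_\nu w^l)\bigr)$, $|\nu|+l=n$, has entries
in $\BZ[\eps_1,\eps_2]$ and determinant $1$.
\end{Lemma}

\begin{proof}
By counting weights, $\chi_{\mu,m}(V_\nu w^l)$ is a homogeneous integer polynomial of degree
$\ell(\nu)-\ell(\mu)$. So it vanishes if $\ell(\nu)<\ell(\mu)$. If $\ell(\nu)=\ell(\mu)$, it is a
constant and can be computed with $\CL_0$. By \eqref{L0}, it is then $0$ for $l<m$ and
$\delta_{\mu\nu}$ for $l=m$. The matrix is therefore unitriangular for any order refining the
lexicographic order on $(\ell(\nu),l)$.
\end{proof}

Thus, at all parameters,
\begin{equation}\label{obs}
\pi_0\CL^mf=0\ \text{ for all }m\ge0\quad\Longrightarrow\quad f=0 .
\end{equation}
In particular, an eigenfunction of $\CL$ is determined by its eigenvalue and its constant term.

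\begin{proof}[Proof of Theorem~\ref{integral}]
Let $n=|\lambda|$, and consider the linear system
\[
\chi_{\mu,m}(\psi)=[s]^m\cdot\bigl(\text{coefficient of $V_1^mV_\mu$ in $j_\lambda$}\bigr),
\qquad|\mu|+m=n .
\]
By Theorem~\ref{jack} and Lemma~\ref{tri}, it has a solution $\psi$ of degree $n$ with
coefficients in $\BZ[\eps_1,\eps_2]$, and this solution remains unique after any specialization.
For $\eps_1>0>\eps_2$, the eigenfunction of Theorem~\ref{mm} solves the system, so it equals
$\psi$. The identities $\CL\psi=[s]\psi$ and $\pi_0\psi=j_\lambda$ therefore hold on that range,
and hence everywhere. Uniqueness follows from \eqref{obs}.
\end{proof}

\begin{proof}[Proof of part (3) of Theorem~\ref{main}]
Let $P$ be a polynomial. By Theorem~\ref{ns}, $\pi_0\CL^mP(\CL)j_\lambda$ is $j_\lambda$ times the
coefficient of $u^{-m-1}$ in the expansion of $P(u)T_\lambda(u)$ at infinity. Since
$j_\lambda\ne0$, \eqref{obs} shows that $P(\CL)j_\lambda=0$ if and only if $P(u)T_\lambda(u)$ is a
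polynomial.
\end{proof}

\subsection{Lifting decompositions from $F$ to $F[w]$}

\begin{Lemma}\label{lift}
Let $\hbar\ne0$. Then $Z(F_n)=F[w]_n$. If $F_n=\bigoplus_iE_i$ with each $E_i$ invariant under
all $\CT_m$, then $F[w]_n=\bigoplus_iZ(E_i)$ and
$Z(E_i)=\{f\in F[w]_n:\pi_0\CL^mf\in E_i\text{ for all }m\ge0\}$.
\end{Lemma}

\begin{proof}
If $f\in F[w]_n$ is orthogonal to $Z(F_n)$, then each $\pi_0\CL^mf$ is orthogonal to $F_n$ and so
vanishes. By \eqref{obs}, $f=0$. Hence $F[w]_n=Z(F_n)=\sum_iZ(E_i)$. Now write $f=\sum f_i$ with
$f_i\in Z(E_i)$. The component of $\pi_0\CL^mf$ in $E_i$ is $\pi_0\CL^mf_i$. By \eqref{obs}, these
components vanish for all $m$ only if $f_i=0$. This gives both remaining claims.
\end{proof}

\begin{Lemma}\label{nonres}
Let $\hbar\ne0$. The $j_\lambda$, $|\lambda|=n$, form a basis of $F_n$ if and only if $n<\rho$.
If $n+1<\rho$, the addable corners of each such $\lambda$ have distinct contents, and the
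$\psi_\lambda^s$ form a basis of $F[w]_n$.
\end{Lemma}

\begin{proof}
By orthogonality, the $j_\lambda$ form a basis if and only if none of the norms \eqref{norm}
vanishes. A factor of \eqref{norm} can vanish only at resonant parameters and at a box of hook
length at least $a+b$. This is impossible for $n<\rho$.

Conversely, let $n\ge a+b$. It suffices to find a partition of $n$ having a box with arm $b-1$ and
leg $a$. The partitions between the hook $(b,1^a)$ and the rectangle $(b^{a+1})$ give all sizes
from $a+b$ to $ab+b$. The partitions $(k,b,1^a)$ with $k\ge b$ give all sizes from $a+2b$ on.
No size is missed, because $ab+b+1\ge a+2b$.

Next let $(i,j)$ and $(i',j')$ be addable corners of $\lambda$ with $i>i'$, so that $j<j'$. The
box $(i',j)\in\lambda$ has hook length $(i-i')+(j'-j)-1\le n$. Equality of the two contents would
therefore give $\rho\le n+1$. Finally, let $n+1<\rho$ and $\sum c_\lambda^s\psi_\lambda^s=0$.
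Applying $\pi_0\CL^m$ gives $\sum_sc_\lambda^s[s]^m=0$ for all $\lambda$ and $m$, so every
$c_\lambda^s$ is zero. By Theorem~\ref{mm}, the number of pairs $(\lambda,s)$ is $\dim F[w]_n$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem~\ref{main}]
Let $Q$ be a linear combination of the $\CT_m$, with eigenvalue $Q_\lambda$ on $j_\lambda$. The
polynomial identity $\det(u-Q|_{F_n})=\prod_{|\lambda|=n}(u-Q_\lambda)$ holds for
$\eps_1>0>\eps_2$, hence everywhere. A complex vector space is not a finite union of proper
subspaces. Applying this to the space of all $Q$, we see that every joint eigenvalue of $\CT(u)$
on $F_n$ is one of the $T_\lambda(u)$, and that we can fix $Q$ whose eigenvalues separate the
content classes. The $F_\Gamma$ are then the generalized eigenspaces of $Q$, and
$\dim F_\Gamma=|\Gamma|$. Lemma~\ref{lift} gives the decomposition.

Now keep the sets $\Gamma$ and the coefficients of $Q$ fixed, and move the parameters to a nearby
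point $\eps'$. Let $E_\Gamma(\eps')$ be the image of the spectral projector of $Q$ for a small
circle around $Q_\lambda$, $\lambda\in\Gamma$. This subspace is invariant under the $\CT_m$,
depends continuously on $\eps'$, and equals $F_\Gamma$ at the original point. By Lemma~\ref{lift},
$F[w]_n=\bigoplus_\Gamma Z(E_\Gamma(\eps'))$. The dimensions of the summands are lower
semicontinuous and have constant sum. So they are locally constant, and the summands vary
continuously. For non-resonant $\eps'$, Lemmas~\ref{lift} and~\ref{nonres} show that
$Z(E_\Gamma(\eps'))$ has the basis $\psi_\lambda^s$, $\lambda\in\Gamma$, $s\in\CA_\lambda$.
Such $\eps'$ are dense, so the characteristic polynomial follows by taking a limit.
\end{proof}

\subsection{A cyclic covector for the hierarchy}

For $f\in F$ we have $\CL f=\hbar\sum_kkw^k\,\partial f/\partial V_k$. Hence
$\hbar^{-1}\CT_{m+1}$ has polynomial entries in $\eps_1,\eps_2$ and raises weight by $m-1$.
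For a partition $\mu$ put
\[
\mathcal D_\mu=\prod_{i\,:\,\mu_i\ge2}\hbar^{-1}\CT_{\mu_i+1}.
\]
Let $\eta\in F_n^*$ take the coefficient of $V_1^n$.

\begin{Lemma}\label{cyc}
The determinant of $\bigl(\eta(\mathcal D_\mu V_\nu)\bigr)_{|\mu|=|\nu|=n}$ is a nonzero constant.
\end{Lemma}

\begin{proof}
The operator $\mathcal D_\mu$ raises weight by $n-\ell(\mu)$, so the $(\mu,\nu)$ entry is
homogeneous of degree $\ell(\nu)-\ell(\mu)$. The matrix is thus block triangular, and its diagonal
blocks $\ell(\nu)=\ell(\mu)$ can be computed at $\eps_1=\eps_2=0$. There
$\hbar^{-1}\CT_{m+1}$ is the derivation $V_k\mapsto k\,\pi_0\CL_0^mw^k$. By \eqref{L0}, it splits
one part into $m$ parts in all possible ways, with positive coefficients.

So an entry of a diagonal block is nonzero exactly when $\nu$ can be reduced to $(1^n)$ by
performing, for each $\mu_i\ge2$ in turn, one splitting into $\mu_i$ parts. This is possible for
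$\nu=\mu$. In general, each part $\nu_j\geq2$ must be split at least once. So $\mu$ has at least
as many parts $\ge2$ as $\nu$, and equality forces $\mu=\nu$. Each diagonal block is therefore
triangular with nonzero diagonal.
\end{proof}

\begin{proof}[Proof of part (4) of Theorem~\ref{main}]
By Lemma~\ref{cyc}, a joint eigenvector $f\in F_n$ of the hierarchy is determined by its
eigenvalues and by $\eta(f)$. Since $\eta(j_\lambda)=1$, the joint eigenvectors are the nonzero
multiples of the $j_\lambda$, and $j_\lambda=j_\mu$ if and only if $T_\lambda=T_\mu$. Together
with \eqref{obs}, this proves the criterion for $\psi_\lambda^s=\psi_\mu^t$.

Let $\psi$ be an eigenfunction with $\pi_0\psi=j_\lambda$, and let $\Gamma$ be the class of
$\lambda$. By Lemma~\ref{lift}, $\psi\in Z(F_\Gamma)$. By part (1), its eigenvalue is $[t]$ for
some $\mu\in\Gamma$ and $t\in\CA_\mu$. Since $j_\mu=j_\lambda$, \eqref{obs} gives
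$\psi=\psi_\mu^t$.
\end{proof}

\section{Jordan blocks of the Lax operator}\label{geometry}

In Sections~\ref{hilb}--\ref{count} we take $(\eps_1,\eps_2)=(a,b)$ and $n\ge1$. All eigenvalues
of $\CL$ on $F[w]_n$ are then contents of boxes other than $(0,0)$. We fix such a content $d>0$,
use the notation of Section~\ref{resonant}, and write $N=N_{n,d}$. For a vector bundle $E$ with
Chern roots $v_i$, put $c(E,z)=\prod_i(z-v_i)$.

\subsection{The hierarchy and the graded Hilbert scheme}\label{hilb}

Let $X$ be the Hilbert scheme of ideals $I\subset R$ of colength $n$, and let $\CV$ be the bundle
with fibre $R/I$. Let $\mathsf T=(\BC^\times)^2$ act so that $x^iy^j$ has weight
$i\eps_1+j\eps_2$. The fixed points are the monomial ideals. They are indexed by partitions
$\lambda$, and the weights of $\CV$ at $\lambda$ are the contents of its boxes. We use two known
facts: $X$ has no odd cohomology \cite{ES87}, and $H^*(X)$ is generated by the Chern classes of
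$\CV$ \cite{ES93,Lehn}. It follows that $H^*_{\mathsf T}(X)$ is free over $\BC[\eps_1,\eps_2]$,
that it embeds into $\prod_\lambda\BC[\eps_1,\eps_2]$ by restriction, and that its image is the
subalgebra generated by the functions $P_m$.

Let $\mathsf S=\{(t^a,t^b)\}\subset\mathsf T$. Its fixed locus $G\subset X$ is the smooth
projective variety of graded ideals, in general disconnected. On $G$ we have
$\CV=\bigoplus_k\CV_k$, where $\CV_k$ has fibre $R_k/I_k$.

\begin{Lemma}\label{model}
There is an isomorphism $F_n\cong H^*(G)$ under which $\CT(u)$ is multiplication by
\begin{equation}\label{Tgeom}
\frac1u\prod_k\frac{c(\CV_k,u-k)\,c(\CV_k,u-k-a-b)}{c(\CV_k,u-k-a)\,c(\CV_k,u-k-b)} .
\end{equation}
\end{Lemma}

\begin{proof}
Regard $\eps_1,\eps_2$ as variables for the moment, and put
$\BK=\BC[\eps_1^{\pm1},\eps_2^{\pm1}]$. Let $\mathcal B$ be the $\BK$-algebra of operators on
$F_n\otimes\BK$ generated by the $\CT_m$. The $\mathcal B$-linear map
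\[
\mathcal B\to(F_n\otimes\BK)^*,\qquad Q\mapsto\eta\circ Q,
\]
is onto by Lemma~\ref{cyc}. It is also injective: if $\eta Q=0$, then
$\eta\mathcal D_\mu Q=\eta Q\mathcal D_\mu=0$ for all $\mu$, so $Q=0$.

Taking eigenvalues on the $j_\lambda$ embeds $\mathcal B$ into $\prod_\lambda\BK$. By \eqref{log},
the image is generated by the $P_m$. Hence
$\mathcal B\cong H^*_{\mathsf T}(X)\otimes_{\BC[\eps_1,\eps_2]}\BK$. Under this isomorphism
$\CT(u)$ is given by \eqref{Tlambda}, with the contents replaced by the equivariant Chern roots of
$\CV$.

Now specialize to $(a,b)$. As $H^*_{\mathsf T}(X)$ is free, its specialization is
$H^*_{\mathsf S}(X)$ with the equivariant parameter set to $1$. By the localization theorem
\cite{AB}, this ring is $H^*(G)$. The equivariant Chern roots become $k+v$, with $v$ running over
the Chern roots of $\CV_k$. So $F_n^*$ is a free $H^*(G)$-module of rank one on which $\CT(u)$
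acts by \eqref{Tgeom}. By Poincar\'e duality on $G$, the same holds for $F_n$.
\end{proof}

\subsection{The Jordan form is that of a cup product}

Let $W_d\subset F[w]_n$ be the generalized eigenspace of $\CL$ with eigenvalue $d$.

\begin{Proposition}\label{cup}
The variety $N$ is smooth and projective. The operator $\CL-d$ on $W_d$ is similar to
multiplication by $\xi$ on $H^*(N)$.
\end{Proposition}

\begin{proof}
We use the modules $M(\theta)$ of Appendix~\ref{appendix}. Apply Lemma~\ref{real} to $W=W_d$ and
$E=F_n$, with $\nu=\CL-d$, $p=\pi_0$, and $\iota$ the spectral projection onto $W_d$. Its two
conditions hold by Lemma~\ref{lift} and \eqref{obs}. Thus $W_d\cong M(\CT(d+z))$. Since
$c(E,z_0+z)$ is invertible in $H^*(G)[[z]]$ for $z_0\ne0$, Lemma~\ref{model} gives
\begin{equation}\label{sigma}
W_d\cong M(\sigma),\qquad
\sigma(z)=\frac{c(\CV_d,z)\,c(\CV_{d-a-b},z)}{c(\CV_{d-a},z)\,c(\CV_{d-b},z)} .
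\end{equation}

We next express the polar part of $\sigma$ through $N$. On $X\times\BC^2$, with coordinates
$x_0,y_0$ on the second factor, consider the complex
\[
\CV\xrightarrow{\ (y-y_0,\ x_0-x,\ 0)\ }\CV\oplus\CV\oplus\CO
\xrightarrow{\ (x-x_0,\ y-y_0,\ 1)\ }\CV .
\]
The second map is onto, so its kernel $\CK$ is a bundle of rank $n+1$. The cokernel of
$\CV\to\CK$ is the universal ideal sheaf $\mathcal I$. On fibres, this identification sends
$(f,g,c)$ to the class of $(x-x_0)f+(y-y_0)g+c$ in $I/(x-x_0,y-y_0)I$. It is bijective by
exactness of the Koszul complex, and the same computation is valid in families.

The scheme $\BP(\mathcal I)$ of rank one quotients is the nested Hilbert scheme of pairs
$I'\subset I$ of colengths $n+1$ and $n$, and $\CO(1)=I/I'$. It is smooth of dimension $2n+2$
\cite{Cheah,ES98,Lehn}. It is the zero scheme of a section of the rank $n$ bundle
$\CV^\vee\otimes\CO(1)$ on $\BP(\CK)$, which is smooth of dimension $3n+2$. So this section is
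transverse to the zero section.

The section is $\mathsf S$-invariant once the first term of the complex is shifted in degree by
$a+b$. The fixed locus in $\BP(\CK)$ on which $\CO(1)$ has degree $d$ is the projective bundle
\[
q\colon\BP(\CK_d)\to G,\qquad \CK_d=\ker(\CV_{d-a}\oplus\CV_{d-b}\twoheadrightarrow\CV_d).
\]
A surjective equivariant linear map is surjective on invariants. Hence $N$ is the zero locus of a
transverse section of $\CV_{d-a-b}^\vee\otimes\CO(1)$ on $\BP(\CK_d)$. In particular, $N$ is smooth
and projective, with class $c(\CV_{d-a-b},\zeta)$, where $\zeta=c_1(\CO(1))$.

For a polynomial $P$ over $H^*(G)$, the class $q_*P(\zeta)$ is the coefficient of $z^{-1}$ in
$P(z)/c(\CK_d,z)$. So, if $p\colon N\to G$ is the projection, $p_*(\xi^m)$ is the coefficient of
$z^{-m-1}$ in $\sigma(z)$. By the projection formula, $\sigma$ has the same polar part as
$p_*(z-\xi)^{-1}p^*$. Lemma~\ref{real} and \eqref{sigma} now show that $(W_d,\CL-d)$ is a
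subquotient of $(H^*(N),\xi)$.

Finally, the $\mathsf T$-fixed points of $N$ are the pairs $(\lambda,s)$ with $|\lambda|=n$,
$s\in\CA_\lambda$ and $[s]=d$. Their number equals $\dim H^*(N)$ by \cite{BB}, and it equals
$\dim W_d$ by Theorem~\ref{main}(1). So the subquotient is all of $H^*(N)$.
\end{proof}

\subsection{The largest block is the dimension of a cone}

For $\phi\in R_d^*$, let $\phi^\perp$ be the largest graded ideal of $R$ whose part of degree $d$
lies in $\ker\phi$. Its colength is the sum over $k$ of the ranks of the pairings
$R_k\times R_{d-k}\to\BC$, $(f,g)\mapsto\phi(fg)$. Hence
\[
C=\{\phi\in R_d^*\ :\ \dim R/\phi^\perp\le n+1\}
\]
is a closed cone containing $0$. Write $\overline C$ for its projectivization.

\begin{Proposition}\label{index}
The least $l\ge0$ such that $\xi^l=0$ in $H^*(N)$ is $\dim C$.
\end{Proposition}

\begin{proof}
Put $l=\dim C$, so that $l\le r$. Let $\CV'_d$ be the bundle on $N$ with fibre $R_d/I'_d$. A point
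of the bundle $\BP(\CV_d')$ of rank one quotients gives a nonzero $\phi\in R_d^*$, up to scalars,
which vanishes on $I'_d$. Then $I'\subset\phi^\perp$, so $\phi\in C$. The class $h=c_1(\CO(1))$ is
therefore pulled back from $\overline C$, and $h^l=0$. On the other hand,
\[
H^*(\BP(\CV'_d))=H^*(N)[h]\big/\bigl(c(\CV_d',h)\bigr),
\]
and $c(\CV'_d,\xi)=0$ because $I/I'$ is a subbundle of $\CV'_d$. So $h\mapsto\xi$ defines a ring
homomorphism to $H^*(N)$, and $\xi^l=0$.

It remains to show that $\xi^{l-1}\ne0$ when $l\ge1$. We use two standard facts. First, if a
morphism from a projective variety to a projective space has image of dimension at least $k$, then
the pullback of the $k$th power of the hyperplane class is nonzero. Second, between two nested
graded ideals there are graded ideals of every intermediate finite colength. Put $m=\dim R_{<d}$.

\emph{Case $n\le m$.} Consider the union of components of $N$ on which $R_{\ge d}\subset I$. There
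$I'_d$ is a hyperplane in $R_d$, and $I/I'=R_d/I'_d$ is the pullback of $\CO(1)$ from the space of
hyperplanes. Let $0\ne\phi\in C$. The ideal $\ker\phi\oplus R_{>d}$ has colength $m+1\ge n+1$ and
is contained in $\phi^\perp$, which has colength at most $n+1$. Choose a graded ideal $I'$ of
colength $n+1$ between them, and put $I=I'+R_d$. Then $I'_d=\ker\phi$. So the image of our
components contains $\overline C$, and $\xi^{l-1}\ne0$.

\emph{Case $m<n<m+r$.} Put $k=m+r-n$. A complete flag $U_\bullet$ in $R_d$ gives the point
$I'=U_{k-1}\oplus R_{>d}$, $I=U_k\oplus R_{>d}$ of $N$. The pullback of $\xi$ to the flag variety
is $x_k=c_1(U_k/U_{k-1})$. The classes $x_1,\dots,x_r$ are permuted by automorphisms of the
cohomology ring, and $x_1^{r-1}\ne0$. Hence $\xi^{r-1}\ne0$.

\emph{Case $n\ge m+r$.} Consider the components on which $I_{<d}=0$ and $\dim I_d=1$. There
$I/I'=I_d$ is the pullback of $\CO(-1)$ from the space of lines in $R_d$. Let $0\ne g\in R_d$.
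The ideal $(g)$ has infinite colength and is contained in $\BC g\oplus R_{>d}$, of colength
$m+r-1$. Choose a graded ideal $I$ of colength $n$ between them, and put $I'=I_{>d}$. Thus every
line occurs as $I_d$, and again $\xi^{r-1}\ne0$.
\end{proof}

\subsection{The dimension of the cone}\label{count}

\begin{Proposition}\label{dim}
$\dim C=\beta(n,d)$.
\end{Proposition}

\begin{proof}
For $\phi\ne0$, the graded algebra $R/\phi^\perp$ is Artinian Gorenstein with socle in degree $d$.
Gorenstein ideals of codimension two in $R$ are complete intersections \cite[Chapter~21]{Eis}. So
$\phi^\perp=(f,f')$ for coprime forms of degrees $0<e\le e'$. The Hilbert series of the quotient is
$(1-t^e)(1-t^{e'})/\bigl((1-t^a)(1-t^b)\bigr)$, whence
\[
e+e'=D,\qquad \dim R/\phi^\perp=e(D-e)/(ab).
\]
Conversely, any two coprime forms of positive degrees with sum $D$ generate $\phi^\perp$ for a
$\phi$ which is unique up to scalars. Let $C_e$ be the set of $\phi$ with given $e\le D/2$. Then
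$C\setminus\{0\}$ is the union of the $C_e$ with $e(D-e)\le ab(n+1)$.

\emph{Step 1: the dimension of $C_e$.} Every integer can be written uniquely as
$\kappa ab+ia+jb$ with $\kappa\in\BZ$, $0\le i<b$ and $0\le j<a$. The corresponding graded part of
$R$ has dimension $\max(\kappa+1,0)$ and consists of multiples of $x^iy^j$. Suppose $C_e$ is
nonempty. Let $(\kappa,i,j)$ and $(\kappa',i',j')$ be the triples of $e$ and $e'$. Then
$\kappa,\kappa'\ge0$, and $ii'=jj'=0$ by coprimality. Put
\[
\delta(e)=2\kappa+\mathbf 1_{i>0}+\mathbf 1_{j>0}.
\]
The triple of $e'-e$ begins with $\kappa''=\kappa'-\kappa-\mathbf 1_{i>0}-\mathbf 1_{j>0}$. Since
$e'-e\ge0$, we have $\kappa''\ge-1$, so $\dim R_{e'-e}=\kappa''+1$.

The coprime pairs form a nonempty open subset of $R_e\times R_{e'}$. Two pairs generate the same
ideal if and only if they differ by a graded automorphism of $R(-e)\oplus R(-e')$. This group acts
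freely, because a coprime pair has no syzygy of degree below $D$. If $e<e'$, the group has
dimension $2+\dim R_{e'-e}$, and
\[
\dim C_e=(\kappa+1)+(\kappa'+1)-(\kappa''+3)+1=\delta(e).
\]
If $e=e'$, then $i=j=0$ and the group is $GL_2$, so $\dim C_e=2\kappa-1=\delta(e)-1$. In this case
$d=2\kappa ab-a-b$ and $r=2\kappa-1$. Since always $\dim C_e\le r$, both cases give
\begin{equation}\label{Ce}
\dim C_e=\min(\delta(e),r).
\end{equation}

\emph{Step 2: a lower bound for $e$.} If $i>0$, then $i'=0$, so $ia\equiv D\equiv A\pmod b$ and
$ia=A$. Likewise $jb=B$ if $j>0$. Thus $e$ is one of
\[
\kappa ab,\qquad\kappa ab+A,\qquad\kappa ab+B,\qquad\kappa ab+A+B,
\]
with $\delta(e)=2\kappa$, $2\kappa+1$, $2\kappa+1$, $2\kappa+2$ respectively. In each case
$e\ge e_{\delta(e)}$.

\emph{Step 3: the bound is attained.} Treating odd and even $r$ separately, the definition gives
$2e_r\le(r-1)ab+A+B=D$. Let $1\le l\le r$, so that $0<e_l\le D/2$. The $r+1$ forms
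\[
x^{i_0+1},\qquad y^{j_0+1},\qquad x^b-cy^a\quad(c=1,\dots,r-1)
\]
are pairwise coprime. Their degrees are $A,B,ab,\dots,ab$, with sum $D$, and $e_l$ is the sum of
some of these degrees. Splitting the forms into two products shows that $C_{e_l}$ is nonempty.

Moreover $\delta(e_l)\ge l$. Indeed, let $l=2k+1$ or $l=2k+2$. Either $e_l=(k+1)ab$, and then
$\delta(e_l)=2k+2$. Or $e_l$ is $kab+\min(A,B)$, respectively $kab+A+B$, with the added term less
than $ab$, and then $\delta(e_l)=l$. By \eqref{Ce}, $\dim C_{e_l}\ge l$.

The function $e(D-e)$ increases on $[0,D/2]$. So for $1\le l\le r$, Steps 1--3 show that
$\dim C\ge l$ if and only if $e_l(D-e_l)\le ab(n+1)$. Since $\dim C\le r$, this is \eqref{beta}.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of part (2) of Theorem~\ref{main}]
The non-resonant case is contained in Lemma~\ref{nonres}. The resonant case follows from
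Propositions~\ref{cup}, \ref{index} and~\ref{dim}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{range}]
If $n<\rho$, apply Lemma~\ref{lift} to $F_n=\bigoplus\BC j_\lambda$. Conversely, if the
$Z(j_\lambda)$ span $F[w]_n$, then applying $\pi_0$ shows that the $j_\lambda$ span $F_n$. So
$n<\rho$ by Lemma~\ref{nonres}. This proves (1).

If $n+1<\rho$, Lemmas~\ref{lift} and~\ref{nonres} show that the $\psi_\lambda^s$,
$s\in\CA_\lambda$, have distinct eigenvalues and form a basis of $Z(j_\lambda)$. Write
$j_\lambda=\sum_sc_s\psi_\lambda^s$ and apply $\pi_0(u-\CL)^{-1}$. This gives
$T_\lambda(u)=\sum_sc_s/(u-[s])$, so $c_s=\tau_\lambda^s$.

If $n+1\ge a+b$, take $d=ab$. Then $r=2$, $A=a$, $B=b$ and $e_2(D-e_2)=ab(a+b)$. Hence
$\beta(n,ab)=2$, and $\CL$ is not diagonalizable.
\end{proof}

\begin{Proposition}\label{hbarzero}
Let $\hbar=0$, and let $\mathsf p(k)$ be the number of partitions of $k$. Then
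$Z(j_\lambda)=\BC j_\lambda$, so the cyclic decomposition fails for every $n\ge1$.
If $\ebar\ne0$, then $\CL$ is diagonalizable on $F[w]_n$, with eigenvalue $l\ebar$ of multiplicity
$\mathsf p(n-l)$ for $0\le l\le n$. If $\ebar=0$, then $\CL$ is nilpotent on $F[w]_n$, with
exactly $\mathsf p(n-l)$ blocks of size greater than $l$ for $0\le l\le n$.
\end{Proposition}

\begin{proof}
Here $\CL=\ebar\,w\,\partial/\partial w+\CL_0$ annihilates $F$. It preserves the filtration by
degree in $w$, and acts on the $l$th quotient $F_{n-l}w^l$ by the scalar $l\ebar$. For
$\ebar\ne0$ these scalars are distinct. For $\ebar=0$, it sends a polynomial with leading term
$fw^l$, $l\ge1$, to one with leading term $V_1fw^{l-1}$. So $\ker\CL^{l+1}$ consists of the
polynomials of degree at most $l$ in $w$.
\end{proof}

\section{Comments and comparison with previous results}\label{comments}

\subsection{Comparison to spectral theorems at generic parameters}

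The proof in \cite{MM} uses a positive definite inner product. Lemma~\ref{tri} replaces positivity
here, and Lemma~\ref{lift} is the resulting form of the orthogonal decomposition in \cite{MM}. The
subsequent papers \cite{M1,M2,M3,M4} work over fields of rational functions in the parameters,
where distinct boxes have distinct contents. To our knowledge, the Jordan blocks of $\CL$ have not
been studied before. Sergeev--Veselov \cite{SV} describe generalized eigenspaces of the
Calogero--Moser--Sutherland integrals on Laurent symmetric functions, at special values of an
additional parameter. Ben Dali--Do\l\k{e}ga \cite{BD} use the hierarchy $\CT_m$ to prove an
integrality theorem for Jack characters.

\subsection{Comparison to results on Hilbert schemes}

The link between Jack polynomials and $H^*_{\mathsf T}(X)$ behind Lemma~\ref{model} is well known
\cite{LQW,Nak}. Lemma~\ref{cyc} is an algebraic counterpart of the generation of $H^*(X)$ by Chern
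classes \cite{ES93,Lehn}. The equivariant cohomology of the nested Hilbert scheme was studied by
Li--Qin \cite{LQ}. Its relation to $\CL$ was proposed in \cite[Section~5.4]{MM}, and a version in
localized equivariant $K$-theory is proved in \cite{M3}. Proposition~\ref{cup} describes the
parameters which that localization excludes. For the varieties of graded ideals and their nested
versions, see \cite{Bu,IY}. For $a=b=1$, the sets $C_e$ are Sylvester's classical strata of binary
forms by catalecticant rank \cite{IK}.

\subsection{Comments on the smaller Jordan blocks}\label{open}

One would like to count the blocks of every size as explicitly as in \eqref{beta}. We have not
been able to do this. The hard Lefschetz theorem does not apply directly, because in general
neither $\xi$ nor $-\xi$ is nef. For example, let $a=b=1$, $n=5$ and $d=2$. Then
$N=\BP^2\sqcup(\BP^1\times\BP^1)$, corresponding to the Hilbert functions $(1,2,2)$ and
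$(1,2,1,1)$ of $R/I$. The line bundle $I/I'$ is $\CO(-1)$ on the first component and $\CO(-1,1)$
on the second. By Theorem~\ref{main}(2), the blocks have sizes $3,3,1$.

\appendix
\section{Nilpotent operators and polar parts of resolvents}\label{appendix}

We recall a standard fact from the realization theory of linear systems \cite{Kal}. For a
finite-dimensional space $E$ and $\theta\in\End(E)((z))$, define the $\BC[z]$-module
\[
M(\theta)=\bigl(\theta E[[z]]+E[[z]]\bigr)\big/E[[z]] .
\]
It depends only on the polar part of $\theta$. It does not change if $\theta$ is multiplied on the
right by an invertible element of $\End(E)[[z]]$.

\begin{Lemma}\label{real}
Let $W$ be a finite-dimensional space on which $z$ acts by a nilpotent operator $\nu$. Let
$\iota\colon E\to W$ and $p\colon W\to E$ be linear maps, and put
$\theta=\sum_{m\ge0}z^{-m-1}p\nu^m\iota$. Then $M(\theta)$ is a subquotient of the $\BC[z]$-module
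$W$. It is isomorphic to $W$ if $\sum_m\nu^m\iota E=W$ and $\bigcap_m\ker(p\nu^m)=0$.
\end{Lemma}

\begin{proof}
Consider the $\BC[z]$-linear maps
\[
E[[z]]\longrightarrow W\longrightarrow E((z))/E[[z]],\qquad
\sum_mz^mf_m\mapsto\sum_m\nu^m\iota f_m,\qquad v\mapsto\sum_mz^{-m-1}p\nu^mv .
\]
Their composite is multiplication by $\theta$, whose image is $M(\theta)$. The two conditions say
that the first map is onto and the second is injective.
\end{proof}

\end{document}
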